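# exact resistivity of polarons scattered by a tunneling lattice distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a degenerate band of polarons coupled to dilute lattice distortions, each tunneling between two equilibrium sites. At the strong coupling point $\alpha=1/2$ we sum the carrier propagator exactly over all atomic paths. The scattering amplitude, and with it the electrical resistivity, is obtained at every temperature and for any asymmetry of the double well. The boundaries between metallic and non metallic behavior at low and high temperature follow in closed form, and a resistivity peak is proved to occur under explicit conditions.

---

Although an atom tunneling in a double well is among the oldest models of a dynamical defect, the resistivity which it produces at strong coupling has been known only through expansions and numerical work. The question bears on the underdoped high $T_c$ superconductors, where polarons and anharmonic oxygen modes have both been invoked. Zoli [1] applied a path integral method of the Yu–Anderson type [2] to a polaron scattered by a Two Level System (TLS). Solving the Dyson equation perturbatively, he found numerically a peak at 100–150 K and a high temperature behavior which can be metallic or semiconducting.

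Other treatments of TLS scattering use perturbation theory and scaling [3], a large number of flavors [4], or numerical methods [5]. For the related Kondo and interacting resonant level models there are numerical curves [6] and an exact low temperature series [7]. At the Toulouse point [8] the impurity maps onto a free fermion level, which gives its thermodynamics and relaxation [9]. The carrier is a non local operator in that representation, so the mapping does not directly give its scattering amplitude. The closest exact result known to us is the boundary Ising magnetization [10], which yields the Fermi liquid crossover of two channel Kondo models [11]. It corresponds to one special phase shift in a symmetric well.

In this paper we find the amplitude at the Toulouse point for arbitrary phase shifts, asymmetry, frequency and temperature. With $\hbar=k_B=1$, the Hamiltonian is

$$H=\sum_{{\bf k}s}E_{\bf k}\tilde c^\dagger_{{\bf k}s}\tilde c_{{\bf k}s}+\frac{\epsilon}{2}\sigma_z-\frac{\Delta}{2}\sigma_x+(U-2\lambda Q_0\sigma_z)\sum_s\tilde c^\dagger_{0s}\tilde c_{0s}.\tag{1}$$

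Its ingredients are: a) Coherent polarons of spin $s$, in a band narrowed by the electron-phonon coupling. b) An atom at $\pm Q_0$, with tunneling energy $\Delta$ and asymmetry $\epsilon$. The static shift due to the Fermi sea is included in $\epsilon$. c) The coupling $\lambda$ of Ref. [1], together with a static potential $U$. In Ref. [1], $U=\epsilon=0$.

If the atom is frozen at $\sigma_z=\sigma$, the phase shift at the Fermi level is

$$\delta_\sigma=-\arg\big[1-(U-2\lambda Q_0\sigma)G_{\rm loc}\big]\equiv\delta_0+\frac{\pi\nu}{2}\sigma,\tag{2}$$

where $G_{\rm loc}$ is the free retarded local propagator. The dimensionless coupling is $\alpha=\frac12\sum\nu^2$, summed over the scattering channels. We take $\alpha=1/2$, which for Eq. (1) means $\nu=1/\sqrt2$. We keep $0<\nu<1$ general, so that the amplitude also applies when further channels contribute to $\alpha$.

We work in the usual scaling limit [2,9]. The temperature, $\epsilon$ and the tunneling rate are then small compared with the energy $1/\tau_0$ over which the band and the phase shifts vary. Tunneling enters only through $W=\pi\Delta^2\tau_0/4$.

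Let $S(z)$ be the elastic amplitude, that is, the ratio of the full to the free retarded propagator from an incoming to an outgoing wave. It is analytic for ${\rm Im}\,z>0$, and $|S|\le1$ by unitarity. Dilute on-site scatterers have no vertex corrections, hence [12]

$$\frac{\rho_u}{\rho(T)}=\left\langle\frac1{\eta+\frac12[1-{\rm Re}\,S(\omega)]}\right\rangle,\qquad \langle\cdots\rangle=\int\frac{d\omega\,(\cdots)}{4T\cosh^2(\omega/2T)}.\tag{3}$$

Here $\rho_u$ is the unitary limit for the TLS's and $\eta\rho_u>0$ is the resistivity due to static defects. Define

$$\gamma=\frac W{2\pi T},\qquad y=\frac{\epsilon}{2\pi T},\qquad p_\pm=\frac12+\gamma\pm iy,\tag{4}$$

and write $(a)_k=\Gamma(a+k)/\Gamma(a)$. **Our main result is that, for all $T>0$ and ${\rm Im}\,z\ge0$,**

$$S(z)=e^{2i\delta_0}\sum_{k=0}^\infty\frac{r_k}{k!}\left(\frac12+\frac{iz}{2\pi T}\right)_k.\tag{5}$$

The series converges absolutely, and its coefficients are

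$$r_0=\frac{\Gamma(p_+)\Gamma(p_-)}{\Gamma(p_++\nu)\Gamma(p_--\nu)},\qquad r_k=\frac{2\gamma\nu^2}{k}\sum_{j+l=k-1}a_j^+a_l^-,\qquad a_j^\pm=\frac{\Gamma(p_\pm)\,(1\pm\nu)_j^2}{j!\,\Gamma(p_\pm\pm\nu+1+j)}.\tag{6}$$

The derivation starts from the atomic paths. A path is a periodic function $\sigma(\theta)=\pm1$ of $\theta=2\pi T\tau$, with hops at $\tau_1<\dots<\tau_{2m}$. Once the Fermi sea is integrated out, its weight is [2,8,13]

$$\Big(\frac\Delta2\Big)^{2m}\prod_{i<j}\left|\frac{\sin\pi T(\tau_i-\tau_j)}{\pi T\tau_0}\right|^{2\alpha(-1)^{i+j}}\exp\Big[-\frac12\int_0^{2\pi}y\,\sigma\,d\theta\Big].\tag{7}$$

We call $Z[y]$ the sum over paths, and allow $y$ to be a complex function of $\theta$.

For a fixed path the propagator follows by the method of Nozières and De Dominicis [13]. Unfold the scattered wave on a line with coordinate $\ell$ and unit velocity, incoming for $\ell<0$ and outgoing for $\ell>0$. Apart from the factor $\zeta^{1/2}$ and the pole of the free case, the propagator is analytic in $\zeta=e^{-2\pi T\ell-i\theta}$ off the unit circle. On entering the circle it is multiplied by $e^{2i\delta_{\sigma(\theta)}}$. Write $\sigma(\theta)=\sum_k\sigma_ke^{-ik\theta}$. The solution is the free propagator times $\Xi(\zeta)/\Xi(\zeta')$, where

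$$\ln\Xi=2i\delta_0+i\pi\nu\sum_{k\ge0}\sigma_k\zeta^k\quad(|\zeta|<1),\qquad \ln\Xi=-i\pi\nu\sum_{k<0}\sigma_k\zeta^k\quad(|\zeta|>1).$$

Choose $\zeta=1/\zeta'=\sqrt q$ with $0<q<1$. The ratio becomes

$$e^{2i\delta_0}\exp\Big[\frac{i\nu}2\int_0^{2\pi} K\sigma\,d\theta\Big],\qquad K(\theta)=\sum_kq^{|k|/2}e^{ik\theta},$$

which amounts to the shift $y\to y-i\nu K$ in Eq. (7). On the other hand, the path averaged propagator is proportional to $\sum_{n\ge0}S(i\omega_n)q^{n+1/2}$, with $\omega_n=(2n+1)\pi T$. The free one is the same sum with $S=1$. Therefore

$$R\equiv e^{-2i\delta_0}(1-q)\sum_{n\ge0}S(i\omega_n)q^n=\frac{Z[y-i\nu K]}{Z[y]}.\tag{8}$$

At $\alpha=1/2$ the product in Eq. (7) is a Cauchy determinant, and the weights are those of a free fermion level of half width $W$ [8]. This equivalence holds path by path, so it remains valid for any $y(\theta)$. A short time divergence, independent of $y$, cancels in Eq. (8). In the Matsubara basis,

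$$R=\lim_{N\to\infty}\det\left[\delta_{nn'}+w_nq^{|n-n'|/2}\right]_{-N\le n,n'<N},\tag{9}$$

where $w_n=\nu/(p_++n)$ and $w_{-1-n}=-\nu/(p_-+n)$ for $n\ge0$. The cutoff is symmetric because $y$ couples to the level occupation minus $1/2$.

This determinant can be evaluated. For $n_1<\dots<n_k$, the principal minor of the Kac–Murdock–Szegő matrix $q^{|n-n'|/2}$ is $\prod_j(1-q^{n_{j+1}-n_j})$. To see this, subtract from each row but the first the preceding row times $q^{(n_{j+1}-n_j)/2}$, which leaves a triangular matrix. Hence Eq. (9) is a sum over subsets, with weights $\prod_jw_{n_j}\prod_j(1-q^{n_{j+1}-n_j})$.

Let $A_n$ be this sum over the subsets of $\{n,\dots,N-1\}$, for $n\ge0$. Let $B_n$ be the sum over the non empty ones, with the extra factor $q^{n_1-n}$. Separating the subsets which contain $n$, we get

$$A_n-A_{n+1}=B_n-qB_{n+1}=\frac{\nu}{p_++n}\,(A_{n+1}-qB_{n+1}),\qquad A_N=1,\quad B_N=0.\tag{10}$$

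The negative indices give $\bar A_n,\bar B_n$, with $(\nu,p_+)$ replaced by $(-\nu,p_-)$. Joining the two halves, the determinant equals $A_0\bar A_0-qB_0\bar B_0$.

To solve Eq. (10), put $h(u)=(1-q)(1-u)/(1-qu)$ and

$${\cal A}(p)=\frac1{\Gamma(\nu)}\int_0^1\frac{u^{p-1}h^\nu\,du}{1-u},\qquad {\cal B}(p)=\frac1{\Gamma(\nu)}\int_0^1\frac{u^{p-1}h^\nu\,du}{1-qu}.\tag{11}$$

We have

$$-\frac{h'}h=\frac1{1-u}-\frac q{1-qu}=\frac1u\Big[\frac1{1-u}-\frac1{1-qu}\Big].$$

Thus ${\cal A}(p)-{\cal B}(p)$ and ${\cal A}(p+1)-q{\cal B}(p+1)$ both equal $-\int_0^1u^ph^{\nu-1}h'\,du/\Gamma(\nu)$. By partial integration this is $(p/\nu)[{\cal A}(p)-{\cal A}(p+1)]$. So ${\cal A}(p_++n)$ and ${\cal B}(p_++n)$ obey the recurrence.

It is enough to take $q<1/2$ and to expand in $\xi=q/(q-1)$. Since $h=(1-u)/[1-\xi(1-u)]$, we find ${\cal A}(p_+)=f_+$ and ${\cal B}(p_+)=(1-\xi)f_+'/\nu$, where

$$f_\pm(\xi)=\Gamma(p_\pm)\sum_{j\ge0}\frac{(\pm\nu)_j^2\,\xi^j}{j!\,\Gamma(p_\pm\pm\nu+j)}.\tag{12}$$

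These series are entire in $\nu$, so $f_-$ solves the barred recurrence in the same way.

Equation (12) shows that $N^\nu({\cal A},{\cal B})=(1,0)+O(1/N)$ at $p=p_++N$. In the maximum norm, step $n$ of Eq. (10) has norm $1+(\nu+q|\nu|)/n+O(n^{-2})$ for large $n$. The mismatch with the boundary condition is therefore amplified at most by $O(N^{\nu+q|\nu|})$, and

$$N^{-\nu}(A_0,B_0)=\big({\cal A}(p_+),{\cal B}(p_+)\big)+O(N^{q|\nu|-1}).$$

The error vanishes as $N\to\infty$. The same holds for $-\nu$, and the factors $N^{\pm\nu}$ cancel between the two halves. Using $q(1-\xi)=-\xi$, we obtain

$$R=f_+f_--\nu^{-2}\,\xi(1-\xi)f_+'f_-'.\tag{13}$$

The $f_\pm$ satisfy the hypergeometric equations $\xi(1-\xi)f_\pm''+[p_\pm\pm\nu-(1\pm2\nu)\xi]f_\pm'=\nu^2f_\pm$. Differentiating Eq. (13) and using $p_++p_--1=2\gamma$ gives

$$\frac{dR}{d\xi}=\frac{2\gamma}{\nu^2}\,f_+'f_-'.\tag{14}$$

Since $f_\pm'=\nu^2\sum_ja_j^\pm\xi^j$, we have $R=\sum_kr_k\xi^k$ with the coefficients (6). The coefficient of $q^n$ in $\xi^k/(1-q)$ is $(-n)_k/k!$. Equation (8) then proves Eq. (5) at every $z=i\omega_n$.

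It remains to continue to real frequencies. By Stirling's formula $a_j^\pm=O(j^{\pm\nu-\gamma-1/2})$. As $\nu<1$, the sum $\sum_k|r_k|(k+1)^{-1/2}$ converges. It does so uniformly in a complex neighborhood of each point with $\gamma\ge0$ and $y$ real, including $\gamma=0$. Hence the series (5) is analytic for ${\rm Im}\,z>0$ and continuous up to the real axis.

By Nörlund's theorem [14], a function analytic and bounded for ${\rm Re}\,n>-1/2$ equals its Newton series, built on $n=0,1,2,\dots$, when ${\rm Re}\,n$ is large enough. Equation (5) is the Newton series of $S$ in $n=z/(2\pi iT)-1/2$. The two sides therefore agree throughout the upper half plane, which completes the derivation.

Two known cases provide checks.

- As $\nu\to1$, Eq. (13) gives the free resonance $e^{-2i\delta_0}S=[W+i(z-\epsilon)]/[W-i(z-\epsilon)]$.
- For $\nu=1/2$ and $\epsilon=0$, Eq. (14) integrates to $R=r_0\,{}_2F_1(\frac12,\frac12;1+\gamma;\xi)^2$, the square of the Ising scaling function [10,11].

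We now evaluate the resistivity. Set $x=\omega/2\pi T$. From $|\Gamma(k+\frac12+ix)|\le\Gamma(k+\frac12)$ it follows that

$$\frac{|(\frac12+ix)_k|}{k!}\le\sqrt{\frac{\cosh\pi x}{k+1}}.\tag{15}$$

The weight in Eq. (3) is proportional to $\cosh^{-2}\pi x$, so it integrates even the cube of this bound. Since $\eta>0$, the averaged quantity has bounded derivatives with respect to ${\rm Re}\,S$. This justifies expanding under the average below.

At low temperature, put

$$\varphi=\arctan(\epsilon/W),\qquad t=\frac{2\pi T}{\sqrt{W^2+\epsilon^2}},\qquad \vartheta=\delta_0-\nu\varphi.$$

The bound $|a_j^\pm/a_0^\pm|\le(2)_j^2/[j!\,(\gamma)_j]$ gives $\sum_{k\ge3}|r_k|=O(t^3)$. Up to $O(t^3)$, Stirling's series and Eq. (6) give

$$\begin{aligned}\ln r_0&=-2i\nu\varphi-\nu^2t\cos\varphi-\tfrac i3\big(\nu^3-\tfrac\nu4\big)t^2\sin2\varphi,\\ r_1/r_0&=2\nu^2t\cos\varphi\,(1-t\cos\varphi+2i\nu t\sin\varphi),\\ r_2/r_0&=2\nu^2t^2\cos\varphi\,[(1+\nu^2)\cos\varphi-2i\nu\sin\varphi].\end{aligned}$$

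To second order in $t$, therefore,

$$\ln S=2i\vartheta+2i\nu^2tx\cos\varphi-\nu^2(1-\nu^2)t^2\big(x^2+\tfrac14\big)\cos^2\varphi+it^2\sin\varphi\cos\varphi\Big[2\nu^3x^2+\frac{\nu(1-\nu^2)}6\Big].\tag{16}$$

The first term agrees with the Friedel sum rule, since $\langle\sigma_z\rangle=-2\varphi/\pi$ at $T=0$. For $\nu^2=1/2$ and $\epsilon=\delta_0=0$, we recover the Fermi liquid combination [12] $1-{\rm Re}\,S=(3\omega^2+\pi^2T^2)/4W^2$.

Insert Eq. (16) in Eq. (3) and use $\langle x^2\rangle=1/12$. The result is

$$\begin{aligned}\frac{\rho}{\rho_u}&=\eta+\sin^2\vartheta+\frac{\pi^2T^2}{3(W^2+\epsilon^2)}\,L+O(T^3),\\ L&=\nu^2(2-\nu^2)\cos^2\varphi\cos2\vartheta+\nu\sin\varphi\cos\varphi\sin2\vartheta-\frac{\nu^4\cos^2\varphi\sin^22\vartheta}{\eta+\sin^2\vartheta}.\end{aligned}\tag{17}$$

The last term of $L$ comes from the variance of the scattering rate over the thermal window.

Next we take $W\ll T$ at any fixed $\epsilon/T$. At $\gamma=0$ the amplitude does not depend on frequency, so to first order in $\gamma$ only $\langle S\rangle$ is needed. The identity $\langle e^{ixv}\rangle=(v/2)/\sinh(v/2)$ gives $\langle(1-u)^{-1/2-ix}\rangle=-u^{-1}\ln(1-u)$. Hence $\langle(\frac12+ix)_k\rangle/k!=1/(k+1)$ and, exactly,

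$$e^{-2i\delta_0}\langle S\rangle=\int_0^1R\,d\xi=r_0+\frac{2\gamma}{\nu^2}\int_0^1(1-\xi)f_+'f_-'\,d\xi.\tag{18}$$

At $\gamma=0$ the last integral has a closed form. Let $p=\frac12+iy$ with $y\ne0$, and introduce

$$F={}_2F_1(\mu_1,\mu_2;p+\nu+\kappa;\xi),\qquad G={}_2F_1(-\nu,-\nu;1-p-\nu;\xi),$$

where $\mu_1\mu_2=\nu^2$ and $\mu_1+\mu_2=2\nu+\kappa$. At $\kappa=\gamma=0$ we have $f_+f_-=r_0FG$. The computation which led to Eq. (14) now gives

$$\frac d{d\xi}\Big[FG-\nu^{-2}\xi(1-\xi)F'G'\Big]=\kappa\,\nu^{-2}(1-\xi)F'G'.\tag{19}$$

At $\xi=1$, $F$ has exponents $0$ and $\beta=p-\nu$, while $G$ has exponents $0$ and $1-\beta$. Split each function into its regular and singular parts by Gauss's connection formula. Each of the four products obeys Eq. (19). The two mixed ones therefore contribute $O((1-\xi)^{1+\beta})$ and $O((1-\xi)^{2-\beta})$ to the bracket, and both vanish at $\xi=1$. The other two give the limit

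$$\frac{\Gamma(p+\nu+\kappa)}{\Gamma(p+\nu)}\left[\frac{P\,\Gamma(p)^2}{\Gamma(\beta+\mu_1)\Gamma(\beta+\mu_2)}+\frac{(1-P)\,\Gamma(\nu)^2}{\Gamma(\mu_1)\Gamma(\mu_2)}\right],\qquad P=\frac{\sin^2\pi p}{\sin^2\pi p-\sin^2\pi\nu}.$$

Here $P$ is the product of the two regular coefficients at $\kappa=0$. The weights add to one because the bracket in Eq. (19) is then identically one.

Integrate Eq. (19) from 0 to 1 and differentiate at $\kappa=0$, using $\sum_i(\mu_i-\nu)=\kappa$ and $\sum_i(\mu_i-\nu)^2=2\nu\kappa+\kappa^2$. With $\psi=\Gamma'/\Gamma$,

$$\nu^{-2}\int_0^1(1-\xi)F'G'd\xi=\psi(p+\nu)-P[\psi(p)+\nu\psi'(p)]-(1-P)[\psi(\nu)+\nu\psi'(\nu)].\tag{20}$$

We also have, at $\gamma=0$,

$$r_0=\frac{\sin\pi(p+\nu)}{\sin\pi p},\qquad \partial_\gamma\ln r_0=\psi(p)+\psi(1-p)-\psi(p+\nu)-\psi(1-p-\nu).$$

The reflection formulas for $\psi$ and $\psi'$ give

$$\psi(p)+\nu\psi'(p)={\rm Re}\,\psi(p)+i\nu\,{\rm Im}\,\psi'(p)-\frac\pi2\cot\pi p+\frac{\pi^2\nu}{2\sin^2\pi p},$$

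$$\psi(\nu)+\nu\psi'(\nu)=\Theta-\frac\pi2\cot\pi\nu+\frac{\pi^2\nu}{2\sin^2\pi\nu},\qquad \Theta=\psi(1)-\sum_{k\ge1}\frac{\nu^2(3k^2-\nu^2)}{k(k^2-\nu^2)^2}.$$

When these are inserted in Eq. (18), the terms in $\pi^2$ cancel. So do the cotangents, because $P\cot\pi p+(1-P)\cot\pi\nu=\cot\pi(p+\nu)$. We arrive at

$$\frac\rho{\rho_u}=\eta+\frac12-\frac12{\rm Re}\,\Big\{e^{2i\delta_0}\big[\cos\pi\nu-i\sin\pi\nu\tanh\pi y+\gamma\,\Phi(y)\big]\Big\}+O(\gamma^2),\tag{21}$$

$$\Phi(y)=2\,\frac{\sin^2\pi\nu\,[\Theta-{\rm Re}\,\psi(p)]-i\nu\cosh^2\pi y\;{\rm Im}\,\psi'(p)}{\cosh\pi y\,\cos\pi(\nu-iy)}.\tag{22}$$

These formulas extend to $y=0$ by continuity. In particular, at high temperature,

$$\begin{aligned}\frac{\rho}{\rho_u}&=\eta+\frac{1-\cos2\delta_0\cos\pi\nu}2+\frac MT+O(T^{-2}),\\ M&=-\frac{bW\cos2\delta_0+\pi\epsilon\sin\pi\nu\sin2\delta_0}{4\pi},\end{aligned}\tag{23}$$

where $b=\Phi(0)=2\sin^2\pi\nu\,[\Theta-\psi(\frac12)]/\cos\pi\nu$. For $\nu=1/\sqrt2$,

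$$b=\frac{2\sin^2\pi\nu}{|\cos\pi\nu|}\left[\sum_{k\ge1}\frac{6k^2-1}{k(2k^2-1)^2}-2\ln2\right]\simeq8.30.$$

Keeping only the first term of the sum already shows that $b>2\pi$.

Thus the high temperature resistivity is semiconducting for $M>0$ and metallic for $M<0$. The sign of $L$ decides the behavior at low temperature. We say that there is a *peak* if $\rho$ has a maximum at finite $T$ which exceeds both $\rho(0)$ and $\rho(\infty)$. By continuity, a peak exists if $M>0$ and either $L>0$ or $\rho(0)\le\rho(\infty)$.

For spin 1/2 polarons, $\nu=1/\sqrt2$, the following statements hold for every $\eta>0$. The symmetry $(\epsilon,\delta_0)\to(-\epsilon,-\delta_0)$ allows us to take $\epsilon\ge0$.

i) *Every asymmetric well produces a peak for an open interval of $\delta_0$.* Put $u_0=e^{-2i\nu\varphi}-\cos\pi\nu$ and $u_\infty=b-i\pi\sin\pi\nu\tan\varphi$. Then

$$\rho(0)-\rho(\infty)=-\frac{\rho_u}2{\rm Re}(e^{2i\delta_0}u_0),\qquad M=-\frac W{4\pi}{\rm Re}(e^{2i\delta_0}u_\infty).$$

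If $u_0/u_\infty$ is not real, the first quantity is negative and the second positive on an open interval of $\delta_0$. A real ratio would require

$$b\sin2\nu\varphi=\pi\sin\pi\nu\tan\varphi\,(\cos2\nu\varphi-\cos\pi\nu).$$

For $0<\varphi<\pi/2$, the last factor is $2\sin[\nu(\frac\pi2+\varphi)]\sin[\nu(\frac\pi2-\varphi)]\le2\cos\varphi$. Moreover $\sin\pi\nu\sin\varphi\le\sin2\nu\varphi$, since $\sin2\nu\varphi$ exceeds $\sin\varphi$ when $2\nu\varphi\le\pi/2$ and exceeds $\sin\pi\nu$ otherwise. The right side is thus at most $2\pi\sin2\nu\varphi$, which contradicts $b>2\pi$.

ii) *At resonance, $\delta_0=\pi/2$, there is a peak whenever $\epsilon\ge W$.* Here $M=bW/4\pi>0$. Setting $\eta=0$ in the last term of $L$ gives the lower bound

$$\frac L{\nu\cos^2\varphi}\ge\tan\varphi\,\sin2\nu\varphi-\nu\Big(1+\frac12\cos2\nu\varphi\Big).$$

At $\varphi=\pi/4$ the right side is $0.896-0.864>0$. For larger $\varphi$ the subtracted term decreases. The first term increases, because its logarithmic derivative is at least $2+2\nu\cot\pi\nu>0$. Hence $L>0$.

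iii) *If $\delta_-<\pi/2<\delta_0$ modulo $\pi$, there is a peak for all sufficiently large $\epsilon/W$.* In this limit $L/\cos\varphi\to\nu\sin2\delta_-$ and $M/\epsilon\to-\frac14\sin\pi\nu\sin2\delta_0$. Both limits are positive precisely in the stated window. The condition says that the phase shift crosses resonance between its value in the deeper well and its mean value.

iv) *A symmetric well cannot have both $L>0$ and $M>0$.* For $\epsilon=0$, $M>0$ requires $\cos2\delta_0<0$, and Eq. (17) then gives $L<0$. For $\epsilon=\delta_0=0$ the resistivity is metallic at both ends of the temperature range.

Equation (21) also locates the peak of case ii) for slow tunneling. To first order in $W/\epsilon$,

$$\rho(T)-\rho(\infty)=\rho_u\,\frac W\epsilon\,{\cal H}(y),\qquad {\cal H}(y)=\frac y2\,{\rm Re}\,\Phi(y).$$

We have ${\cal H}(0)=0$ and ${\cal H}(\infty)=\nu\sin\pi\nu\simeq0.56$. Substitution in Eq. (22) gives ${\cal H}\simeq0.83,\ 0.87,\ 0.85$ at $y=0.3,\ 0.4,\ 0.5$. A maximum therefore lies near $T=0.4\,\epsilon$, where the tunneling contribution is about one and a half times its $T=0$ value. A peak at 100–150 K would correspond to $\epsilon\simeq20$–$30$ meV. This is only an indication, since the 37 meV polaron band of Ref. [1] is too narrow for the scaling limit to be quantitative at such energies.

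The lattice dimensionality and the phonon parameters enter the TLS scattering only through $\rho_u$, $W$, $\epsilon$ and the phase shifts. If $G_{\rm loc}=|G_{\rm loc}|e^{-i\chi}$, Eq. (2) allows any pair of phase shifts in $(\chi-\pi,\chi)$. In a nearest neighbor chain, or in a half filled square or cubic lattice, $\chi=\pi/2$ and the resonance cannot be reached. At low filling of the square or cubic lattice $\chi\to\pi$, so that case ii) and part of the window iii) can be realized.

In conclusion, at $\alpha=1/2$ the scattering of degenerate polarons by a tunneling atom is given exactly, at all temperatures, by Eqs. (5) and (6). Two explicit coefficients, $L$ and $M$, separate metallic from non metallic behavior at the two ends of the temperature range. A resistivity peak of the kind proposed in Ref. [1] is established without any expansion in the coupling or in the tunneling energy, and it arises in our solution from an asymmetric well. We have not shown that the peak is unique, nor excluded additional extrema for a symmetric well. Equation (8) holds at every coupling, but we have evaluated it only at $\alpha=1/2$. Finite bandwidth corrections and incoherent polaron hopping lie outside the present treatment.

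## references

[1] M. Zoli, arXiv:cond-mat/0110635; arXiv:cond-mat/0011362.

[2] C. C. Yu and P. W. Anderson, Phys. Rev. B **29**, 6165 (1984).

[3] J. Kondo, Physica B **84**, 40 and 207 (1976); J. L. Black, B. L. Gyorffy and J. Jäckle, Phil. Mag. B **40**, 331 (1979); D. L. Cox and A. Zawadowski, Adv. Phys. **47**, 599 (1998).

[4] N. Bashan, E. Tulipman, J. Schmalian and E. Berg, arXiv:2310.07768; see also arXiv:2404.06532.

[5] *Inelastic scattering and transient localization from coupling to two-level systems*, arXiv:2509.20224.

[6] T. A. Costi, A. C. Hewson and V. Zlatić, arXiv:cond-mat/9310032; A. Kiss, Y. Kuramoto and J. Otsuki, arXiv:1507.08148.

[7] F. Lesage and H. Saleur, Phys. Rev. Lett. **82**, 4540 (1999).

[8] G. Toulouse, C. R. Acad. Sci. B **268**, 1200 (1969); G. Yuval and P. W. Anderson, Phys. Rev. B **1**, 1522 (1970).

[9] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987); U. Weiss, *Quantum Dissipative Systems*, 4th ed. (World Scientific, 2012).

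[10] R. Chatterjee and A. Zamolodchikov, Mod. Phys. Lett. A **9**, 2227 (1994); A. LeClair, F. Lesage and H. Saleur, Phys. Rev. B **54**, 13597 (1996); E. Sela and A. K. Mitchell, J. Stat. Mech. P04006 (2012).

[11] E. Sela, A. K. Mitchell and L. Fritz, Phys. Rev. Lett. **106**, 147202 (2011); A. K. Mitchell and E. Sela, Phys. Rev. B **85**, 235127 (2012).

[12] A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge University Press, 1993); I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[13] P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969); D. R. Hamann, Phys. Rev. B **2**, 1373 (1970).

[14] N. E. Nörlund, *Leçons sur les séries d'interpolation* (Gauthier-Villars, 1926).
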